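\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Triv}{\mathrm{Triv}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\DeclareMathOperator{\lk}{Lk}

\title{The complexity of recognizing linkless and knotless embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a graph embedded in $\R^3$, we consider the problem of deciding whether every pair of disjoint cycles is a trivial link. Lov\'asz and Robertson, Seymour and Thomas conjectured that this can be done in polynomial time. We prove that the problem is coNP-complete, as is the problem of deciding whether every cycle is unknotted, already for outerplanar graphs of maximal degree 3. The proof uses a cyclic chain of ribbons whose twisted linking numbers evaluate the clauses of a Boolean formula.
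\end{abstract}

\maketitle

\section{Introduction}

Given a finite graph $G$ and a piecewise linear embedding $\Gamma$ of $G$ in $\R^3$, each union of pairwise disjoint cycles of $G$ is mapped to a link, called a \emph{constituent link} of $\Gamma$. The embedding is \emph{linkless} when its constituent links with two components are trivial, and \emph{knotless} when those with one component are trivial. Some graphs, such as $K_6$, have no linkless embedding \cite{cg,sachs}. Those which have one were characterized by Robertson, Seymour and Thomas \cite{rst1,rst2}, and for them a linkless embedding can be found in polynomial time \cite{kkm2}, see also \cite{holst}. We deal here with the algorithmic question in which the embedding is part of the input. Kawarabayashi, Kreutzer and Mohar record in \cite{kkm1} the following conjecture, which they attribute to Lov\'asz and to Robertson, Seymour and Thomas: there is a polynomial time algorithm which decides whether a given embedding is linkless.

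We show that \emph{this problem is coNP-complete}, so that the conjecture is false unless $\mathrm{P}=\NP$. The same holds for knotless embeddings, and for constituent links with any fixed number of components. The graph may be taken outerplanar of maximal degree 3, or may be a square grid. The proof attaches to a Boolean formula an embedding which has one constituent link for each truth assignment, this link being non-trivial exactly when the assignment satisfies the formula. What detects it is the polynomial
\begin{equation}\label{polynomial}
P(t)=1+(1-t)^m\prod_{j=1}^m(1-t^{a_j}),
\end{equation}
where $a_j$ counts the edges of the link which make the $j$-th clause true. The factor $1-t^{a_j}$ is a linking number with twisted coefficients. If no $a_j$ vanishes, a root of $P$ gives the link group too many affine representations for the link to be trivial. If one of them vanishes, the link unravels.

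The difficulty thus lies in the number of cycles and not in the study of each link. Indeed, the triviality of a single link with two components can be decided in $\NP\cap\coNP$ \cite{hlp,lackenby2}. The conference paper \cite{kkm1} announced that an oracle for such links gives a polynomial time test for linkless embeddings. Our result shows that no such test exists unless $\NP=\coNP$. This has no bearing on the construction of embeddings, which is the subject of the journal version \cite{kkm2}.

The closest hardness results that we know concern sublinks of an ordinary link. It is NP-hard to decide whether a link has a prescribed sublink \cite{lackenby1}, or a trivial sublink with a prescribed number of components \cite{mrst,kt}. These problems ask for one simple sublink. Ours asks that all constituents be trivial, which for an ordinary link is just the recognition of the unlink. Kinoshita showed that the constituent knots of a $\theta_n$-curve can be prescribed arbitrarily \cite{kinoshita}, but we need to control exponentially many constituents with a diagram of polynomial size. We do so with a cyclic arrangement of ribbons, modelled on the wheels of Habiro, Kanenobu and Shima \cite{hks}. Encoding clauses by Brunnian patterns is an idea which also appears in \cite{mrst}.

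Section \ref{motivations} states the problem and places it in $\coNP$. Section \ref{examples} describes the graphs that we use and their relation with Boolean formulas. In Section \ref{lassos} we construct the embeddings and prove the main result, Theorem \ref{main}. We deduce that counting the non-trivial constituents is \#P-hard and that, under the strong exponential time hypothesis, one cannot essentially avoid going through all the cycles.

\section{Motivations}\label{motivations}

\subsection{The conjecture}

An embedding $\Gamma$ is given by a diagram, that is a generic plane projection together with the over and under information at the crossings. Its size is the total number of vertices, edges and crossings. A polygonal embedding with rational coordinates yields a diagram in polynomial time. The embeddings that we construct are of this kind, so our results hold for both encodings.

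By a \emph{system of cycles} we mean a non-empty union $Z$ of pairwise vertex-disjoint cycles of $G$. We write $\Gamma(Z)$ for the corresponding link. For $r\ge 1$, let $\Triv_r$ be the following problem: given $\Gamma$, is $\Gamma(Z)$ trivial for every system $Z$ of $r$ cycles? Thus $\Triv_1$ is the recognition of knotless embeddings and $\Triv_2$ that of linkless embeddings. The conjecture is that the following question has a positive answer.

\begin{question}\label{conjecture}
Can $\Triv_2$ be solved in polynomial time?
\end{question}

Let $\beta$ be the first Betti number of $G$. Distinct systems of cycles have distinct classes in $H_1(G,\Z/2\Z)$. Hence $\Triv_r$ can be solved by examining fewer than $2^\beta$ links.

\subsection{Certificates}

We use two published results. Hass, Lagarias and Pippenger \cite{hlp} proved that deciding whether a knot diagram represents the unknot is in $\NP$, and that so is deciding whether a link diagram represents a split link. They also triangulate the exterior of a link in polynomial time from a diagram. Lackenby \cite{lackenby2} proved that deciding whether a triangulated compact orientable 3-manifold has incompressible boundary is in $\NP$.

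\begin{lemma}\label{upper}
The problem $\Triv_r$ is in $\coNP$. Deciding whether a diagram with two components represents a trivial link is in $\NP\cap\coNP$.
\end{lemma}

\begin{proof}
We claim that a link is non-trivial if and only if it has a non-empty sublink whose exterior in $S^3$ has incompressible boundary. The sublinks of a trivial link are trivial, so their exteriors have compressible boundary. Conversely, let $L$ be a minimal non-trivial sublink, and suppose that the torus around a component $K$ compresses in the exterior of $L$. The boundary of the compressing disc is null-homologous in the exterior of $K$, hence it is a longitude. So $K$ bounds a disc disjoint from $L\setminus K$. As $L\setminus K$ is trivial or empty, $L$ is trivial, a contradiction.

By Lackenby's theorem, a non-trivial link therefore has a certificate which can be checked in polynomial time. Together with the system $Z$, it certifies a negative answer to $\Triv_r$. Finally, a link with two components is trivial if and only if it is split and both components are unknotted, which is an $\NP$ condition by \cite{hlp}.
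\end{proof}

\section{Examples}\label{examples}

For $n\ge 1$, the \emph{necklace} $N_n$ has vertices $v_0,\ldots,v_n$ and $u_i,u_i'$ for $1\le i\le n$. Its oriented edges are $g=v_nv_0$ and, for $1\le i\le n$,
\[ f_i=v_{i-1}u_i,\qquad e_i^0=u_iv_i,\qquad e_i^1=u_iu_i',\qquad u_i'v_i. \]
It is a ring of $n$ triangles, each of which can be crossed in two ways. Let $N_{n,r}$ be the disjoint union of $N_n$ and of $r-1$ oriented triangles, and choose an edge $h_k$ in the $k$-th of them. This graph is outerplanar, has maximal degree 3, and its first Betti number is $n+r$.

For $\sigma\in\{0,1\}^n$, let $C_\sigma$ be the cycle of $N_n$ which contains $g$ and the edges $e_i^{\sigma_i}$. Let $Z_\sigma$ be its union with the $r-1$ extra triangles. This is a system of $r$ cycles, on which the orientations of the edges are coherent.

Ordinary linking numbers cannot distinguish these $2^n$ systems in any complicated way.

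\begin{proposition}\label{affine}
For any embedding of $N_{n,2}$, the linking number of the two components of $Z_\sigma$ is an affine function of $\sigma$.
\end{proposition}

\begin{proof}
In homology, $C_\sigma$ is the sum of $C_{(0,\ldots,0)}$ and of the triangles $u_iu_i'v_i$ for which $\sigma_i=1$. The linking number with the extra triangle is linear in the homology class.
\end{proof}

So $n+1$ computations decide whether all these linking numbers vanish. We shall instead obtain a product of twisted linking numbers, with one factor for each clause of a formula.

Let $G$ be a graph which contains a subdivision of $N_{n,r}$. We keep the notation $Z_\sigma$. We write $f_i,e_i^0,e_i^1$ for the three edges of the subdivision which are incident to $u_i$, and $g,h_k$ for some edges of the corresponding paths. Let $\phi$ be a formula in conjunctive normal form in the variables $X_1,\ldots,X_n$, with non-empty clauses. We identify the literal $X_i$ with $e_i^1$ and its negation with $e_i^0$, so that each clause becomes a set of edges. Let $\F_\phi$ be the list formed by these sets and by all the singletons $\{f_i\}$ and $\{h_k\}$. We say that a system of cycles \emph{meets} a list if it contains at least one edge from each member of the list.

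\begin{lemma}\label{encoding}
\begin{enumerate}
\item The system $Z_\sigma$ meets $\F_\phi$ if and only if $\sigma$ satisfies $\phi$. No proper subsystem of $Z_\sigma$ meets $\F_\phi$.
\item If some system of cycles of $G$ meets $\F_\phi$, then $\phi$ is satisfiable.
\item If $G=N_{n,r}$, every system which meets $\F_\phi$ is of the form $Z_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point follows from the definitions, each component of $Z_\sigma$ containing one of the edges $f_i$ or $h_k$.

Suppose that $Z$ meets $\F_\phi$. It has two edges at $u_i$, one of which is $f_i$, so it does not contain both $e_i^0$ and $e_i^1$. Choose $\sigma_i$ such that $e_i^{1-\sigma_i}$ is not in $Z$. Each clause has an edge in $Z$, which must be some $e_i^{\sigma_i}$. Hence $\sigma$ satisfies $\phi$. If $G=N_{n,r}$, then $Z$ contains every $f_i$, every $e_i^{\sigma_i}$ and every $h_k$, and this forces $Z=Z_\sigma$.
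\end{proof}

\section{Chains of lassos}\label{lassos}

\subsection{Definition of the embedding}

Let $G$ be a graph drawn without crossings in the plane $\R^2\times\{0\}$, with straight edges and integer coordinates. We fix an orientation of each edge and a total order on the edges. Let $g$ be an edge and let $\F=(F_1,\ldots,F_m)$, with $m\ge1$, be a list of non-empty sets of edges other than $g$. We run through this list twice: from now on the index $j$ belongs to $\Z/2m\Z$ and $F_{j+m}=F_j$. Put $H=\R^2\times(0,\infty)$. We modify the edge $g$ in four steps.

\smallskip
\emph{The discs $D_j$.} Choose $2m$ small disjoint oriented discs $D_j$ in $H$. A path crosses $D_j$ positively if it goes from the negative side to the positive side, which contributes $+1$ to its linking number with $\partial D_j$. The open set $\Omega=H\setminus\bigcup_j D_j$ is simply connected.

\smallskip
\emph{The discs $E_j$.} For each $j$ and each $e\in F_j$, choose a point $p_{j,e}$ inside $e$, all these points being distinct. Take disjoint trivalent trees $T_j$, lying in $\Omega$ except for their leaves. One leaf of $T_j$ is the centre of $D_{j+1}$, reached from the positive side. The other leaves are the points $p_{j,e}$, reached vertically. Extend $T_j$ slightly below the plane at these points and thicken it into a narrow disc $E_j$ transverse to $G$. Then $E_j$ meets $G$ exactly at the points $p_{j,e}$, and it meets $\bigcup_i D_i$ in a short arc of $\partial E_j$ lying in the interior of $D_{j+1}$.

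Let $\alpha_j$ be the complementary arc of $\partial E_j$, with some orientation. Its interior lies in $\Omega$, except for one short \emph{dive} under each edge of $F_j$. We choose the thickening at the trivalent vertices so that the dives occur in the order of the edges. We add half-twists to the last branches so that each dive turns positively around its edge.

\smallskip
\emph{The arcs $b_j$.} The arc $b_j$ starts on $\partial D_j$ and runs in $\Omega$ to the negative side of $D_{j+1}$. It crosses $D_{j+1}$ at the initial point of $\alpha_j$, follows $\alpha_j$, and crosses $D_{j+1}$ again at the final point of $\alpha_j$. It then runs in $\Omega$ to an interior point of $g$, reached vertically. These arcs are disjoint, and $b_j$ meets $\bigcup_iE_i$ only along $\alpha_j$. In suitable local coordinates, $D_{j+1}$ is the horizontal disc of radius 2, and near it $E_j$ is $[-1,1]\times\{0\}\times[0,1]$ while $b_j$ consists of the two segments $\{\pm1\}\times\{0\}\times[-1,1]$.

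\smallskip
\emph{The lassos $\Lambda_j$.} Thicken the $b_j$ into disjoint bands $B_j$, much narrower than everything chosen so far. The band $B_j$ is attached along a short arc of $\partial D_j$ and a short arc of $g$. We give it a half-twist if necessary, so that the band sum respects the orientations of $g$ and $\partial D_j$. The \emph{lasso} $\Lambda_j=D_j\cup B_j$ is an embedded disc. Two lassos meet only where $B_j$ passes, twice, through the interior of $D_{j+1}$.

\smallskip
For each $j$, replace the short arc $g\cap\Lambda_j$ by the rest of $\partial\Lambda_j$. This defines an embedding $\Gamma=\Gamma_{G,g,\F}$ of $G$, in which all edges other than $g$ remain in the plane.

\begin{lemma}\label{size}
A polygonal embedding $\Gamma_{G,g,\F}$ with rational coordinates can be computed in polynomial time.
\end{lemma}

\begin{proof}
Shrink each $D_j$ to its centre and each $E_j$ to $T_j$. The discs and bands collapse onto a graph of bounded degree with $O(\sum_j|F_j|)$ edges. The only requirements on this graph are that it be embedded in $H$ and that it reach prescribed points of the plane vertically. Draw each of its edges with a bounded number of segments, and choose the vertices one at a time in general position. Each choice has to avoid polynomially many planes, so it can be made in a grid of polynomial size. The discs and bands are then recovered inside a thin neighbourhood of the graph, with a bounded number of triangles per segment. The widths which are needed have polynomial bit length, because the same holds for a lower bound on the distances between disjoint segments and on the angles between adjacent ones.
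\end{proof}

\subsection{Geometric interpretation of the clauses}

Each lasso is held in place by the previous one, and $E_j$ is the way out for the band $B_j$. This way is open unless an edge of $F_j$ is present.

\begin{proposition}\label{unravel}
Let $Z$ be a system of cycles of $G$. If $Z$ does not contain $g$, or does not meet $\F$, then $\Gamma(Z)$ is a trivial link.
\end{proposition}

\begin{proof}
Disjoint circles in a plane form a trivial link. This settles the case where $g$ is not in $Z$.

Suppose that $Z$ contains $g$ and has no edge in $F_j$. A small regular neighbourhood $V$ of $E_j$ is then a ball which meets $\Gamma(Z)$ only in the two sides of the band $B_j$. It meets $D_{j+1}$ in a disc, and it meets no other $D_i$ and no other band. Sliding $\alpha_j$ across $E_j$ gives an isotopy, supported in $V$, which pushes $b_j$ off $D_{j+1}$. It carries the narrow band $B_j$ along. After this isotopy the link has the same description in terms of lassos, except that no band passes through $D_{j+1}$.

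The embedded disc $\Lambda_{j+1}$ now meets the link only in the long arc of its own boundary. We isotope that arc across $\Lambda_{j+1}$ onto the short arc of $g$, which removes this lasso. Its band was the only one to pass through $D_{j+2}$, so $\Lambda_{j+2}$ can be removed in turn. After $2m$ such steps all lassos have disappeared and the link lies in the plane.
\end{proof}

\subsection{Relation with twisted linking numbers}

Let $Z$ be a system of $r$ cycles which contains $g$. We call it \emph{coherent} if its cycles can be oriented so that $g$ and all the edges of $Z$ belonging to some $F_j$ have their given orientation. Assume this, and number the cycles so that the first one contains $g$. For an edge $e$ of $Z$, let $k(e)$ be the number of its cycle. In the free group on letters $x_1,\ldots,x_r$ and $z_j$, $j\in\Z/2m\Z$, put
\[ y_j=\prod_{e\in Z\cap F_j}x_{k(e)},\qquad w_j=z_{j+1}\,y_j\,z_{j+1}^{-1}, \]
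the product being taken in the order of the edges. Note that $y_{j+m}=y_j$. The next lemma is the usual comparison between a ribbon link and its ribbon discs, see \cite{gordon}. We give the proof in order to identify the relations.

\begin{lemma}\label{group}
The group of the link $\Gamma(Z)$ surjects onto
\[ \Pi=\langle\, x_1,\ldots,x_r,\ z_j \mid z_j=w_j\,x_1\,w_j^{-1},\ j\in\Z/2m\Z\,\rangle. \]
\end{lemma}

\begin{proof}
Let $U$ be the union of the planar system $Z$ and of the circles $\partial D_j$. It is a trivial link, and we take the base point of its complement in $\Omega$. Its group is free on the following elements. The generator $x_k$ is represented by any loop which stays in $\Omega$ except for one positive dive under the $k$-th cycle. The generator $z_j$ is represented by any loop which stays in $\Omega$ except for one positive crossing of $D_j$. A dive under an edge which is not in $Z$ contributes nothing. Hence a path running along $b_j$ reads the word $w_j$.

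Let $Y$ be the complement of $U\cup\bigcup_jB_j$. Identify $B_j$ with $[0,1]^2$, its core being $[0,1]\times\{1/2\}$. The complement of $U$ is obtained from $Y$ by putting back $(0,1)\times[0,1]$ for each band. The complement of $\Gamma(Z)$ is obtained by putting back $[0,1]\times(0,1)$. Up to homotopy, each operation attaches one 2-cell per band, so $\pi_1(Y)$ surjects onto both link groups.

In the second case the 2-cell is attached along a loop $\rho_j$ which follows $b_j$ on one face of the band, dives under $g$, comes back on the other face and crosses $D_j$. In the group of $U$ this loop reads $w_jx_1^{\varepsilon}w_j^{-1}z_j^{\varepsilon'}$ with $\varepsilon,\varepsilon'=\pm1$. The loop $\rho_j$ is disjoint from the bands, and the band sums respect the orientations. Hence
\[\varepsilon+\varepsilon'=\lk(\rho_j,U)=\lk(\rho_j,\Gamma(Z))=0.\]
The group of $\Gamma(Z)$ is the quotient of $\pi_1(Y)$ by the $\rho_j$. It therefore surjects onto the quotient of the group of $U$ by the $\rho_j$, which is $\Pi$.
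\end{proof}

\begin{proposition}\label{detect}
Let $Z$ be a coherent system of $r$ cycles which contains $g$ and meets $\F$. Then the group of $\Gamma(Z)$ cannot be generated by $r$ elements. In particular $\Gamma(Z)$ is not a trivial link.
\end{proposition}

\begin{proof}
Put $a_j=|Z\cap F_j|\ge1$. The polynomial $P$ of Equation \eqref{polynomial} has positive degree and $P(0)=2$, so it has a root $t\in\C^*$. Let $\chi:\Pi\to\C^*$ be the character which sends all the $x_k$ and $z_j$ to $t$. Consider the vector space $W$ of maps $d:\Pi\to\C$ such that
\[ d(ab)=d(a)+\chi(a)\,d(b). \]
These are the translation parts of the affine representations of $\Pi$ with linear part $\chi$. Such a map is determined by its values on any generating set. By Lemma \ref{group}, it is enough to show that $\dim W\ge r+1$.

On the free group, the values $\xi_k=d(x_k)$ and $c_j=d(z_j)$ can be chosen arbitrarily, and one has
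\[ d(aba^{-1})=(1-\chi(b))\,d(a)+\chi(a)\,d(b). \]
As $\chi(y_j)=\chi(w_j)=t^{a_j}$, we obtain
\[ d(w_j)=(1-t^{a_j})\,c_{j+1}+t\,d(y_j). \]
The coefficient of $c_{j+1}$ is the twisted linking number of $b_j$ with $\partial D_{j+1}$: the two intersection points have opposite signs and their weights differ by $t^{a_j}$. The $j$-th relation of $\Pi$ gives $c_j=(1-t)\,d(w_j)+t^{a_j}\xi_1$, that is
\begin{equation}\label{system}
c_j=(1-t)(1-t^{a_j})\,c_{j+1}+\ell_j(\xi),\qquad j\in\Z/2m\Z,
\end{equation}
where $\ell_j(\xi)=t(1-t)\,d(y_j)+t^{a_j}\xi_1$ is a linear form in $\xi_1,\ldots,\xi_r$. So $W$ is the space of solutions of \eqref{system}. The coefficients of this system are unchanged when $j$ is replaced by $j+m$.

The solutions which satisfy $c_{j+m}=c_j$ are defined by $m$ linear equations in $m+r$ unknowns. They form a space of dimension at least $r$.

To find one more solution, set $\xi=0$ and $c_{m+1}=1$, and define $c_m,\ldots,c_1$ in this order by \eqref{system}. Since $P(t)=0$, we get
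\[ c_1=(1-t)^m\prod_{j=1}^m(1-t^{a_j})=-1. \]
We may therefore put $c_{j+m}=-c_j$ for all $j$. The remaining $m$ equations are the opposites of the first $m$, so they hold. This solution has $c_{m+1}\ne c_1$, hence it is not among the previous ones and $\dim W\ge r+1$.

The last assertion follows because the trivial link with $r$ components has a free group of rank $r$.
\end{proof}

\subsection{Applications}

We can now answer Question \ref{conjecture}.

\begin{theorem}\label{main}
For every $r\ge1$, the problem $\Triv_r$ is $\coNP$-complete. It remains so when the graph is required to be outerplanar of maximal degree 3, and when it is required to be a square grid.

More precisely, from a formula $\phi$ in conjunctive normal form one can compute in polynomial time an embedding $\Gamma$ of a graph of either kind with the following properties.
\begin{enumerate}
\item If $\phi$ is not satisfiable, all constituent links of $\Gamma$ are trivial, whatever their number of components.
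\item If $\phi$ is satisfiable, $\Gamma$ has a non-trivial constituent link with $r$ components, all of whose proper sublinks are trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n$ be the number of variables. Take for $G$ the graph $N_{n,r}$, or a square grid of side $O(n+r)$. The grid contains a subdivision of $N_{n,r}$: three rows suffice for the necklace, with unit squares in place of its triangles, and two more rows contain $r-1$ disjoint squares. Draw $G$ in the plane, orient the edges of the subdivision as in Section \ref{examples} and the other edges arbitrarily, and put $\Gamma=\Gamma_{G,g,\F_\phi}$. By Lemma \ref{size} this takes polynomial time.

If $\phi$ is not satisfiable, no system of cycles meets $\F_\phi$ by Lemma \ref{encoding}. All constituent links are then trivial by Proposition \ref{unravel}.

If $\sigma$ satisfies $\phi$, the system $Z_\sigma$ is coherent, contains $g$ and meets $\F_\phi$. So $\Gamma(Z_\sigma)$ is non-trivial by Proposition \ref{detect}. Its proper sublinks are trivial by Lemma \ref{encoding} and Proposition \ref{unravel}.

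This proves that $\Triv_r$ is $\coNP$-hard on both classes of graphs, and it belongs to $\coNP$ by Lemma \ref{upper}.
\end{proof}

For $r\ge2$ the link in the second point is not split, since a split union of two trivial links is trivial. So the problem is still $\coNP$-hard if one calls an embedding linkless as soon as its pairs of disjoint cycles are split.

In the next statement, the \emph{strong exponential time hypothesis} \cite{ip} is the assertion that for every $\varepsilon>0$ there is a $k$ such that $k$-SAT with $n$ variables cannot be solved in time $O((2-\varepsilon)^n)$.

\begin{corollary}
Fix $r\ge1$.
\begin{enumerate}
\item Unless $\mathrm{P}=\NP$, there is no polynomial time algorithm for $\Triv_r$. In particular Question \ref{conjecture} then has a negative answer.
\item Unless $\NP=\coNP$, there is no polynomial time algorithm for $\Triv_r$ even with an oracle which decides whether a link with two components is trivial.
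\item Counting the non-trivial constituent links with $r$ components is \#P-hard.
\item Under the strong exponential time hypothesis, there is no $\varepsilon\in(0,1)$ for which $\Triv_r$ can be solved in time $(2-\varepsilon)^\beta$ times a polynomial in the size of the diagram, where $\beta$ is the first Betti number of the graph.
\end{enumerate}
\end{corollary}

\begin{proof}
The first point is immediate. For the second, the oracle is in $\NP\cap\coNP$ by Lemma \ref{upper}. A problem which is solved in polynomial time with such an oracle is in $\NP$, as one can guess each answer together with its certificate. A $\coNP$-complete problem would then be in $\NP$.

For the last two points take $G=N_{n,r}$. By Lemma \ref{encoding} and Propositions \ref{unravel} and \ref{detect}, the non-trivial constituent links of $\Gamma$ are exactly the $\Gamma(Z_\sigma)$ for which $\sigma$ satisfies $\phi$. Counting satisfying assignments is \#P-complete \cite{valiant}, which gives the third point. Finally $\beta=n+r$ whatever the number and the width of the clauses, and for fixed $k$ a $k$-SAT formula has polynomially many distinct clauses. An algorithm as in the fourth point would therefore solve $k$-SAT in time $O((2-\varepsilon/2)^n)$ for every $k$.
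\end{proof}

\begin{remark}
Every constituent link of $\Gamma_{G,g,\F}$ is a ribbon link, so all its linking numbers vanish. Moreover, for $G=N_{n,2}$ every cycle is unknotted, since no single cycle meets $\F_\phi$. Recognizing linkless embeddings is thus $\coNP$-hard even among knotless embeddings with vanishing linking numbers. On the other hand, our construction says nothing about the weaker property that all linking numbers vanish. Nor does it address the stronger property of flatness, which asks that each cycle bound a disc whose interior misses the graph.
\end{remark}

\end{document}
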